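\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\FactH}{\mathrm{Fact}^{\mathrm{hyp}}}
\newcommand{\FactC}{\mathrm{Fact}^{\mathrm{cstr}}}
\newcommand{\AlgM}{\mathrm{Alg}^{\mathrm{m}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
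\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Gluing factorization algebras without constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that factorization algebras, constructible or not, form a sheaf of symmetric monoidal $\infty$-categories on every locally compact Hausdorff space, provided that the target is compactly assembled. This includes chain complexes, spectra and spaces. Two counterexamples show that neither hypothesis can be omitted. These results answer two questions of Karlsson, Scheimbauer and Walde.

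For constructible factorization algebras with an arbitrary presentable target, we remove smoothness and the existence of enough good disks from their gluing theorem.

The main tool is a criterion for equivalences of Weiss sheaves. It implies that every Weiss cosheaf on a manifold satisfies hyperdescent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Factorization algebras describe the observables of a field theory in the work of Costello and Gwilliam \cite{CG}. A factorization algebra $\Aa$ on a space $X$ attaches to each open set an object of a symmetric monoidal $\infty$-category $\Ca$, together with coherent products
\[
\Aa(U_1)\otimes\cdots\otimes\Aa(U_n)\longrightarrow\Aa(V)
\]
for pairwise disjoint opens $U_i\subseteq V$. It turns disjoint unions into tensor products and satisfies descent for Weiss covers. Topological field theories, possibly with defects, give \emph{constructible} factorization algebras. Holomorphic and Riemannian theories generally do not.

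This article is about whether factorization algebras can be glued. For an open cover $\Ua=\{U_i\}$ of $X$ and a nonempty finite set $I$ of indices, put $U_I=\bigcap_{i\in I}U_i$. The question is whether restriction
\begin{equation}\label{eq:glue}
\Fact(X)\longrightarrow\lim_I\Fact(U_I)
\end{equation}
is an equivalence of $\infty$-categories.

Matsuoka \cite{Mat} proved the analogous statement for locally constant algebras on manifolds. Karlsson, Scheimbauer and Walde \cite[Theorems A and B]{KSW} proved it for constructible algebras on smooth conical manifolds with \emph{enough good disks}, that is, with a basis of multidisks closed under intersections and disjoint unions. Carmona and \v{S}vraka \cite{CS} verified this hypothesis for manifolds with corners and gave another proof there. A variant for pointless constructible algebras is discussed in \cite{SSS}. All of these results concern constructible algebras. The step missing in the general case is isolated in two open questions in \cite[\S4.1, \S4.4]{KSW}.

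Our first theorem needs no constructibility and no manifold structure. Throughout, $\Ca$ is $\otimes$-presentable. It is \emph{compactly assembled} if its underlying $\infty$-category is a retract of a compactly generated one along colimit-preserving functors. Examples are derived $\infty$-categories of commutative rings, spectra, spaces, $\mathrm{Cat}_\infty$, and all dualizable stable targets.

\begin{thmx}[Theorem \ref{thm:main} and Corollary \ref{cor:monoidal}]\label{A}
Let $\Ca$ be compactly assembled.
\begin{enumerate}
\item On every locally compact Hausdorff space, $U\mapsto\Fact(U)$ is a sheaf of symmetric monoidal $\infty$-categories for the pointwise tensor product.
\item On every Hausdorff space, the same holds for hypercomplete factorization algebras.
\end{enumerate}
\end{thmx}

For constructible algebras no condition on the target is needed, and the geometric hypotheses of \cite{KSW} can be removed. By a conical manifold we mean a $C^0$ stratified space in the sense of \cite{AFT1}.

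\begin{thmx}[Theorem \ref{thm:cstr} and Corollary \ref{cor:monoidal}]\label{B}
For every $\Ca$ and every conical manifold, smooth or not, constructible factorization algebras form a sheaf of symmetric monoidal $\infty$-categories.
\end{thmx}

One would like \eqref{eq:glue} to be an equivalence for all $X$ and all $\Ca$. It is always fully faithful (Proposition \ref{prop:criterion}). But it can fail to be essentially surjective when either hypothesis of Theorem \ref{A}(1) is omitted.

\begin{thmx}[Theorems \ref{thm:boolean} and \ref{thm:bernstein}]\label{C}
The functor \eqref{eq:glue} is not essentially surjective for some cover by two opens in each of the following cases.
\begin{enumerate}
\item $X$ is any manifold of positive dimension, and $\Ca$ is the stable $\infty$-category of sheaves of rational chain complexes on a certain Boolean locale.
\item $X$ is a certain separable metrizable space, and $\Ca$ is the derived $\infty$-category $D(\QQ)$.
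\end{enumerate}
\end{thmx}

So the two questions of \cite{KSW} have a negative answer as posed, and a positive answer under the hypotheses of Theorem \ref{A}(1).

\subsection{Outline of the argument}

The proof of Theorem \ref{A}(1) has three steps.

\emph{Step 1.} Following \cite{KSW}, we reduce gluing to the statement that the external product $(U,V)\mapsto\Aa(U)\otimes\Ba(V)$ of Weiss cosheaves on $X$ and $Y$ is a Weiss cosheaf on $X\amalg Y$. The difficulty is that a Weiss cover of $X\amalg Y$ need not be refined by a product of Weiss covers.

\emph{Step 2.} We compare Weiss sheaves on a space with ordinary sheaves on its powers.

\begin{thmx}[Theorem \ref{thm:powers} and Corollary \ref{cor:hyper}]\label{D}
Let $X$ be locally compact Hausdorff. A map of Weiss sheaves of spaces is an equivalence if its pullback to $X^n$ is an equivalence for every $n\geq0$. If $X$ is also locally finite-dimensional, then the Weiss $\infty$-topos of $X$ is hypercomplete, and every Weiss cosheaf is a Weiss hypercosheaf.
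\end{thmx}

\emph{Step 3.} For compactly assembled $\Ca$, the first assertion of Theorem \ref{D} persists with coefficients in $\Ca$. This allows us to replace the Weiss $\infty$-topos of $Y$ by the locally compact spaces $Y^n$, for which a K\"unneth formula is available.

\subsection{Constructibility tools}

Good disks are used in \cite{KSW} to recover a Weiss cosheaf from its values on disks. Hyperdescent makes them unnecessary. Combining it with a localization theorem that uses no smooth structure, we obtain the following.

\begin{thmx}[Corollaries \ref{cor:local} and \ref{cor:disks}]\label{E}
On every conical manifold, constructibility of a factorization algebra is a local condition. Restriction identifies constructible factorization algebras with multiplicative constructible prefactorization algebras on the poset of all multidisks.
\end{thmx}

Both statements appear in \cite[\S5]{KSW} under the assumption of enough good disks. For ordinary manifolds the second is stated in \cite[Proposition 2.22]{AF}. Whether good disks can be avoided is left open in \cite[\S5.3]{KSW}.

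\subsection{Conventions and notation}

\begin{itemize}
\item We use $\infty$-categories and $\infty$-operads as in \cite{HTT,HA}.
\item The target $\Ca$ is presentable and symmetric monoidal, and $\otimes$ preserves colimits in each variable. We also write $\otimes$ for the tensor product of presentable $\infty$-categories.
\item The letters $X,Y$ denote Hausdorff spaces. Some auxiliary spaces are not Hausdorff. A locally compact space is \emph{locally finite-dimensional} if each point has a compact neighborhood of finite covering dimension.
\item $\Sh(T)$ is the $\infty$-topos of sheaves of spaces on $T$, without hypercompletion. Restriction to a subspace means inverse image. The restrictions to an open subspace and to its closed complement are jointly conservative \cite[\S7.3.2]{HTT}, \cite[\S A.8]{HA}. We refer to this as \emph{recollement}.
\item A \emph{sieve} is a downward closed subposet of $\Open(X)$. The sieve generated by $\Ua$ is $\dn\Ua$. The closure of a sieve $\Sf$ under finite disjoint unions is again a sieve, denoted $\Sf^\sqcup$.
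\item Directed and codirected posets are nonempty.
\end{itemize}

\section{Background on Weiss cosheaves and factorization algebras}

\subsection{The Weiss topos}

\begin{defn}
A \emph{Weiss sieve} on an open $U\subseteq X$ is a sieve $\Sf\subseteq\Open(U)$ such that every finite subset of $U$, including the empty one, lies in a member of $\Sf$. A functor $\Aa\colon\Open(X)\to\Ca$ is a \emph{Weiss cosheaf} if $\colim_\Sf\Aa\to\Aa(U)$ is an equivalence for all such $U$ and $\Sf$.
\end{defn}

Let $\Wa(X)$ be the $\infty$-topos of sheaves on $\Open(X)$ for this Grothendieck topology, and let $h_U$ be the sheaf represented by $U$. We identify Weiss cosheaves with colimit-preserving functors $\Wa(X)\to\Ca$.

Let $\Ran(X)$ be the set of finite subsets of $X$, including $\emptyset$, with the topology generated by the subsets $\Ran(U)$ for $U$ open. This is coarser than the usual topology; see \cite{CL} for a comparison of topologies on this set. We have $\Ran(U)\cap\Ran(V)=\Ran(U\cap V)$, and covers by basic opens correspond to Weiss covers. Hence
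\[
\Wa(X)\simeq\Sh(\Ran(X)),
\]
since both sides are $0$-localic and have the same subterminal objects \cite[\S6.4.5]{HTT}. The stalk of $h_U$ at a finite set $S$ is a point if $S\subseteq U$ and is empty otherwise. For $n\geq0$ the map
\[
q_n\colon X^n\to\Ran(X),\qquad(x_1,\dots,x_n)\mapsto\{x_1,\dots,x_n\},
\]
is continuous, with $q_n^{-1}\Ran(U)=U^n$.

\begin{defn}
A Weiss cosheaf is \emph{hypercomplete} if the functor $\Wa(X)\to\Ca$ inverts all stalkwise equivalences. By \cite[Lemma A.3.9]{HA}, this means that it factors through the hypercompletion $\Wa(X)^\wedge$.
\end{defn}

\begin{rem}\label{rem:hypercover}
A \emph{Weiss hypercover} of $U$ in the sense of \cite{KSW} is a full subposet $\Bf\subseteq\Open(U)$ such that $\{B\in\Bf\mid S\subseteq B\}$ is codirected for every finite $S\subseteq U$. In that case $\colim_{B\in\Bf}h_B\to h_U$ is a stalkwise equivalence. So $\colim_\Bf\Aa\simeq\Aa(U)$ for every hypercomplete $\Aa$.
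\end{rem}

\begin{lemma}\label{lem:join}
Let $\varphi$ be a map from $\Open(X)$ to the subterminal objects of an $\infty$-topos which preserves binary meets. For every sieve $\Sf$, the colimit of $\varphi|_\Sf$ is the join $\bigvee_{U\in\Sf}\varphi(U)$.
\end{lemma}

\begin{proof}
After passing to the slice over $\varphi(X)$, the functor $\varphi$ is left exact. So is its colimit-preserving extension to presheaves \cite[Proposition 6.1.5.2]{HTT}. The colimit in question is the image of the subterminal presheaf $\Sf$. It is therefore subterminal, and hence is the join.
\end{proof}

\subsection{Factorization algebras}

A full subposet $\Bf\subseteq\Open(X)$ defines an operad with a unique operation $(U_1,\dots,U_n)\to V$ whenever the $U_i$ are pairwise disjoint subsets of $V$, and no others. Its algebras in $\Ca$ are the \emph{prefactorization algebras} on $\Bf$. Such an algebra is \emph{multiplicative} if $\bigotimes_i\Aa(U_i)\to\Aa(V)$ is an equivalence whenever $V=\bigsqcup_iU_i$, including for $n=0$. These form an $\infty$-category $\AlgM(\Bf)$.

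For a sieve $\Sf$, let $\Fact(\Sf)\subseteq\AlgM(\Sf)$ consist of the algebras whose restriction to each $U\in\Sf$ is a Weiss cosheaf. We put $\Fact(X)=\Fact(\Open(X))$ and write $\FactH(X)$ for the full subcategory of hypercomplete objects. Since $\Fact(\emptyset)$ is contractible, we only consider nonempty covers.

We use three results of \cite{KSW}. They hold for all Hausdorff $X$ and all $\Ca$.

\begin{prop}[{\cite[\S4.2, \S4.3, Appendix B]{KSW}}]\label{prop:KSW}
Let $\Ua$ be an open cover of $X$.
\begin{enumerate}
\item Restriction $\Fact(\dn\Ua)\to\lim_I\Fact(U_I)$ is an equivalence.
\item Restriction $\Fact(X)\to\Fact((\dn\Ua)^\sqcup)$ is an equivalence.
\item If $\Bf\subseteq\Open(X)$ is closed under finite disjoint unions, then operadic left Kan extension from $\Bf$ to $\Open(X)$ is ordinary left Kan extension on underlying functors.
\end{enumerate}
\end{prop}

The \emph{external product} of $\Aa\colon\Open(X)\to\Ca$ and $\Ba\colon\Open(Y)\to\Ca$ is the functor
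\[
\Aa\boxtimes\Ba\colon\Open(X\amalg Y)=\Open(X)\times\Open(Y)\to\Ca,\qquad(U,V)\mapsto\Aa(U)\otimes\Ba(V).
\]

\subsection{Conical manifolds}

A \emph{conical manifold} is a second countable Hausdorff stratified space with a basis of disks. A \emph{disk} is the image of a stratified open embedding of $\mathsf C(Z)\times\RR^n$, where $\mathsf C(Z)$ is the open cone on a compact conical manifold $Z$. The definition is inductive; see \cite{AFT1} and \cite[\S3.2]{KSW}. For smooth conical manifolds one only allows conically smooth disks. Everything below applies with either convention.

Let $d(x)$ be the local dimension at $x$ of the stratum through $x$. We use only the following facts.
\begin{itemize}
\item[(D1)] On a disk $\mathsf C(Z)\times\RR^n$, the function $d$ equals $n$ on the \emph{core} $\{0\}\times\RR^n$. At a point $(r,z,v)$ with $r>0$ it equals $d_Z(z)+n+1$. So the core is the locus where $d$ is minimal.
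\item[(D2)] Disks are connected, and every point lies in the core of arbitrarily small disks. Conical manifolds are locally compact and locally finite-dimensional.
\item[(D3)] The subdisks $\mathsf C_t(Z)\times B_t(v)$ of radius $t>0$ form a neighborhood basis of $(0,v)$. Each is abstractly isomorphic to $\mathsf C(Z)\times\RR^n$, and its inclusion is an isotopy equivalence through embeddings preserving $d$. We call such an inclusion, in any chart, \emph{standard}.
\end{itemize}
For (D2), note that $d$ is lower semicontinuous by (D1) and induction, so every sufficiently small disk around $x$ has $x$ in its core. The dimension statement also follows by induction. For (D3), use compactness of $Z$ and rescale the two radial coordinates.

A functor or prefactorization algebra is \emph{constructible} if it inverts every inclusion of abstractly isomorphic disks. This is the condition of \cite{KSW}, which we impose without requiring good disks. It defines the full subcategory $\FactC(X)\subseteq\Fact(X)$.

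\section{The toolbox}

\subsection{A gluing criterion}

The next lemma is the case of sieves in \cite[\S4.4]{KSW}. The proof there works with connected components. We give a direct one, because our spaces need not be locally connected.

\begin{lemma}\label{lem:disjoint}
For every nonempty sieve $\Sf$, restriction $\AlgM(\Sf^\sqcup)\to\AlgM(\Sf)$ is an equivalence.
\end{lemma}

\begin{proof}
For an open $R$, let $P(R)$ be the category of finite families $(V_a)$ of pairwise disjoint members of $\Sf$ contained in $R$. A morphism $(V_a)\to(V'_b)$ is a map $f$ of index sets with $V_a\subseteq V'_{f(a)}$. Operadic left Kan extension $\iota_!$ from $\Sf$ to $\Sf^\sqcup$ is fully faithful, and by \cite[\S3.1.3]{HA} it is given by
\[
\iota_!\Aa(R)=\colim_{P(R)}F,\qquad F((V_a))=\bigotimes_a\Aa(V_a).
\]

Let $\Aa\in\AlgM(\Sf)$, and let $R=R_1\sqcup\dots\sqcup R_k$ with $k\geq1$ and $R_j\in\Sf$. Concatenation $c\colon\prod_jP(R_j)\to P(R)$ has the right adjoint $r\colon(V_a)_a\mapsto((V_a\cap R_j)_a)_j$. Consider
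\[
\colim Fcr\longrightarrow\colim Fc\longrightarrow\colim F.
\]
The first map is an equivalence because right adjoints are cofinal. The composite is induced by the counit, which $F$ inverts by multiplicativity. So the second map is an equivalence. As $\prod_jP(R_j)$ has the terminal object $((R_j))_j$, this says that $\bigotimes_j\Aa(R_j)\to\iota_!\Aa(R)$ is an equivalence.

Consequently, an algebra on $\Sf^\sqcup$ with multiplicative restriction to $\Sf$ lies in the image of $\iota_!$ exactly when it turns all such decompositions into tensor products. This is equivalent to multiplicativity on $\Sf^\sqcup$.
\end{proof}

\begin{prop}\label{prop:criterion}
The functor \eqref{eq:glue} is fully faithful. An object $\Aa$ of $\lim_I\Fact(U_I)\simeq\Fact(\dn\Ua)$ lies in its essential image if and only if
\[
\Aa|_{R_1}\boxtimes\cdots\boxtimes\Aa|_{R_k}
\]
is a Weiss cosheaf for all pairwise disjoint $R_1,\dots,R_k\in\dn\Ua$.
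\end{prop}

\begin{proof}
Proposition \ref{prop:KSW} and Lemma \ref{lem:disjoint} give
\[
\Fact(X)\simeq\Fact((\dn\Ua)^\sqcup)\subseteq\AlgM((\dn\Ua)^\sqcup)\simeq\AlgM(\dn\Ua)\supseteq\Fact(\dn\Ua)\simeq\lim_I\Fact(U_I),
\]
where both inclusions are full. On $\Open(R_1\sqcup\dots\sqcup R_k)$, the multiplicative extension of $\Aa$ is the displayed external product.
\end{proof}

\subsection{Detecting equivalences on powers}

\begin{thm}\label{thm:powers}
If $X$ is locally compact, the functors $q_n^*\colon\Wa(X)\to\Sh(X^n)$ for $n\geq0$ are jointly conservative.
\end{thm}

\begin{cor}\label{cor:hyper}
If $X$ is locally compact and locally finite-dimensional, then every stalkwise equivalence in $\Wa(X)$ is an equivalence. In particular, every Weiss cosheaf on $X$ is hypercomplete.
\end{cor}

\begin{proof}
If $f$ is a stalkwise equivalence, so is $q_n^*f$. The space $X^n$ is covered by the interiors of compact subspaces of finite covering dimension. On such a subspace stalks detect equivalences, by \cite[Theorem 7.2.3.6, Corollary 7.2.1.12]{HTT} and \cite[Lemma A.3.9]{HA}. So each $q_n^*f$ is an equivalence.
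\end{proof}

Say that $E\in\Wa(X)$ is \emph{trivial on powers} if every $q_n^*E$ is terminal. The main step towards Theorem \ref{thm:powers} is to construct a section of such a sheaf. The induction below is modeled on the countable sum theorem of dimension theory.

We use the space $\Ka$ of closed subsets of a compact space $X$, discussed in Appendix \ref{app}. An open or compact \emph{lower set} is a subset of $\Ka$ that is downward closed under inclusion and open or compact in the Vietoris topology. The open lower sets define a space $\Ka^\downarrow$ which contains $\Ran(X)$ as a subspace. For a sheaf $G$ on $\Ka^\downarrow$, we write $G\langle N\rangle$ for the colimit of $G(O)$ over the open lower sets $O\supseteq N$.

\begin{lemma}\label{lem:section}
Let $X$ be compact and let $E\in\Wa(X)$ be trivial on powers. Then $E(X)$ is nonempty.
\end{lemma}

\begin{proof}
Let $G$ be the direct image of $E$ on $\Ka^\downarrow$. Its restriction to $\Ran(X)$ is $E$. For pairwise disjoint closed sets $D_1,\dots,D_n\subseteq X$, call
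\[
M=\{S\subseteq D_1\cup\dots\cup D_n\mid |S\cap D_i|\leq1\text{ for all }i\}
\]
a \emph{cell}. It is a compact lower set contained in $\Ran(X)$.

\emph{The restriction of $E$ to a cell is terminal.} For $I\subseteq\{1,\dots,n\}$, let $M_I\subseteq M$ consist of the sets that meet exactly the $D_i$ with $i\in I$. The map $q_{|I|}$ restricts to a continuous bijection $\prod_{i\in I}D_i\to M_I$. This bijection is open: for $V_i$ open in $D_i$, the image of $\prod V_i$ is
\[
M_I\cap\Ran\Bigl(X\setminus\bigcup_{i\in I}(D_i\setminus V_i)\Bigr).
\]
Hence $E|_{M_I}$ is terminal. Avoiding a given $D_i$ is an open condition in $\Ran(X)$. So the subsets $\{S\in M\mid|S|\leq k\}$ form a finite open filtration of $M$, whose successive differences are topological disjoint unions of spaces $M_I$. The claim follows by recollement.

By Proposition \ref{prop:compact}(2), it follows that $G\langle M'\rangle\simeq *$ for every compact lower set $M'$ contained in a cell. By Proposition \ref{prop:compact}(1), we get
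\begin{equation}\label{eq:addcell}
G\langle N\cup M\rangle\simeq G\langle N\rangle\times_{G\langle N\cap M\rangle}G\langle M\rangle\simeq G\langle N\rangle
\end{equation}
for every compact lower set $N$ and every cell $M$.

\emph{Construction of a section.} Let $\Ran_{\leq n}$ be the compact lower set of subsets with at most $n$ points. We construct open lower sets $O_n$, compact lower sets $N_n$ and points $s_n\in G\langle N_n\rangle$ such that
\[
N_{n-1}\cup\Ran_{\leq n}\subseteq O_n\subseteq N_n
\]
and $s_n$ restricts to $s_{n-1}$ up to homotopy. Start with $O_{-1}=N_{-1}=\emptyset$.

The set $\Ran_{\leq n}\setminus O_{n-1}$ is Vietoris compact, and each of its elements $S$ has exactly $n$ points. Choose disjoint closed neighborhoods $D_i$ of these points. The resulting cell is a Vietoris neighborhood of $S$ in $\Ran_{\leq n}$, because it contains every set with at most $n$ points that meets the interior of each $D_i$. So finitely many cells cover $\Ran_{\leq n}\setminus O_{n-1}$. Let $N'$ be their union with $N_{n-1}$; it contains $\Ran_{\leq n}$. By \eqref{eq:addcell}, the point $s_{n-1}$ lifts to $G\langle N'\rangle$, and hence to $G(O)$ for some open lower set $O\supseteq N'$. Lemma \ref{lem:lower}(2) provides $N'\subseteq O_n\subseteq N_n\subseteq O$. Let $s_n$ be the restriction of the lift.

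The $s_n$, together with chosen homotopies, define a point of $\lim_nG(O_n)\simeq G(\bigcup_nO_n)$. This space is $E(X)$, since $\bigcup_nO_n$ contains $\Ran(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
We first show that $E(X)$ is contractible whenever $X$ is locally compact and $E$ is trivial on powers.

If $V\subseteq X$ is open with compact closure $\overline V$, then $E(V)$ is nonempty. Indeed, Lemma \ref{lem:section} gives a section of the restriction of $E$ to $\Ran(\overline V)$, and this subspace contains the open set $\Ran(V)$.

For $A\subseteq X$ put $E[A]=\colim_{V\supseteq A}E(V)$, with $V$ open. Let $D$ be compact. Then $E[D]$ is nonempty by the previous paragraph. A map $S^k\to E[D]$, for $k\geq0$, factors through a map $\alpha\colon S^k\to E(V)$ for some $V\supseteq D$. Let $E'\in\Wa(V)$ be the fiber over $\alpha$ of the diagonal $E|_V\to(E|_V)^{S^k}$. It is trivial on powers, since each $q_n^*$ is left exact. Choose an open $V'\supseteq D$ with compact closure in $V$. A point of $E'(V')$ exists, and it is a homotopy from $\alpha|_{V'}$ to a constant map. Thus $E[D]$ is contractible.

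In the directed poset of relatively compact subsets of $X$, both the compact and the open members are cofinal. The open members form a Weiss sieve on $X$. Therefore
\[
E(X)\simeq\lim_VE(V)\simeq\lim_DE[D]\simeq *.
\]

Now let $f\colon F\to F'$ be inverted by all $q_n^*$. For an open $U$ and a point $s\in F'(U)$, the sheaf $F\times_{F'}h_U\in\Wa(U)$ is trivial on powers. Its space of sections over $U$ is the fiber of $F(U)\to F'(U)$ over $s$. As $U$ is locally compact, this fiber is contractible. So $f$ is an equivalence.
\end{proof}

\subsection{External products of Weiss cosheaves}

The hypothesis on the target enters only through the following standard fact; compare \cite{Hai}.

\begin{lemma}\label{lem:coeff}
Let $f_a^*\colon\Xa\to\Xa_a$ be a jointly conservative family of inverse image functors of $\infty$-topoi. If $\Ca$ is compactly assembled, then the functors $\Ca\otimes f_a^*$ are jointly conservative.
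\end{lemma}

\begin{proof}
The statement passes to retracts, so assume that $\Ca=\mathrm{Ind}(\Ca_0)$, where $\Ca_0$ has finite colimits. Then $\Ca\otimes\Xa$ is the $\infty$-category of left exact functors $\Ca_0^{\mathrm{op}}\to\Xa$, and the right adjoint of $\Ca\otimes f_a^*$ is composition with $f_{a*}$. As $f_a^*$ is left exact, $\Ca\otimes f_a^*$ is composition with $f_a^*$. The claim follows objectwise.
\end{proof}

\begin{thm}\label{thm:kunneth}
Let $\Ca$ be compactly assembled, and let $\Aa$ and $\Ba$ be Weiss cosheaves on $X$ and $Y$.
\begin{enumerate}
\item If $Y$ is locally compact, then $\Aa\boxtimes\Ba$ is a Weiss cosheaf.
\item If $\Aa$ and $\Ba$ are hypercomplete, then $\Aa\boxtimes\Ba$ is a hypercomplete Weiss cosheaf.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal P$ be the $\infty$-category of presheaves on $\Open(X)\times\Open(Y)$. The colimit-preserving extension of $\Aa\boxtimes\Ba$ is the composite
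\[
\mathcal P\longrightarrow\Wa(X)\otimes\Wa(Y)\xrightarrow{\Aa\otimes\mathrm{id}}\Ca\otimes\Wa(Y)\xrightarrow{\mathrm{id}\otimes\Ba}\Ca\otimes\Ca\longrightarrow\Ca.
\]

(1) The hypotheses pass to open subspaces, so it suffices to treat a Weiss sieve $\Sf$ on all of $X\amalg Y$. Let $w$ be the image of $\Sf\to *$ in $\Wa(X)\otimes\Wa(Y)$. Since $Y^n$ is locally compact, the external product of sheaves gives an equivalence
\[
\Sh(\Ran(X))\otimes\Sh(Y^n)\simeq\Sh(\Ran(X)\times Y^n)
\]
by \cite[Proposition 7.3.1.11]{HTT} and \cite[Example 4.8.1.19]{HA}. It identifies $(\mathrm{id}\otimes q_n^*)(w)$ with the map
\[
\colim_{(U,V)\in\Sf}\Ran(U)\times V^n\longrightarrow\Ran(X)\times Y^n,
\]
where opens stand for the sheaves they represent. The opens on the left form a cover, because $\Sf$ is a Weiss sieve. So this map is an equivalence by Lemma \ref{lem:join}.

It follows that $(\Aa\otimes q_n^*)(w)$ is an equivalence in $\Ca\otimes\Sh(Y^n)$ for all $n$. By Theorem \ref{thm:powers} and Lemma \ref{lem:coeff}, the map $(\Aa\otimes\mathrm{id})(w)$ is an equivalence in $\Ca\otimes\Wa(Y)$. Hence so is its image in $\Ca$.

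(2) Consider a map in $\mathcal P$ which is an equivalence on the stalk at each finite subset $S\amalg T$. The inclusion of a Weiss sieve into a representable presheaf is an example. Let $w$ be its image in $\Wa(X)\otimes\Wa(Y)^\wedge$, and let $T^*$ be the stalk functor at $T$. Then $(\mathrm{id}\otimes T^*)(w)$ is a stalkwise equivalence in $\Wa(X)$, so $\Aa$ inverts it. The $T^*$ are jointly conservative on $\Wa(Y)^\wedge$. By Lemma \ref{lem:coeff}, the map $(\Aa\otimes\mathrm{id})(w)$ is an equivalence in $\Ca\otimes\Wa(Y)^\wedge$. Since $\Ba$ factors through $\Wa(Y)^\wedge$, both descent and hypercompleteness follow.
\end{proof}

\section{Constructibility tools}

In this section $X$ is a conical manifold and $\Ca$ is arbitrary.

\subsection{Localizing at central inclusions}

Call an inclusion of disks $D\subseteq D'$ \emph{central} if the core of $D$ lies in the core of $D'$. By (D1), this holds exactly when the cores have the same dimension, and also exactly when they have a common point. The following argument is from \cite[\S5.1]{KSW}.

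\begin{lemma}\label{lem:central}
For a functor defined on the disks of $X$, the following are equivalent: it inverts central inclusions; it is constructible; it inverts standard inclusions.
\end{lemma}

\begin{proof}
Each condition implies the next, by (D1) and (D3). Suppose that standard inclusions are inverted, and let $D\subseteq D'$ be central. Pick $x$ in the core of $D$. Choose a standard subdisk $E'$ of $D'$ centered at $x$ with $E'\subseteq D$. Then choose a standard subdisk $E$ of $D$ centered at $x$ with $E\subseteq E'$. Apply two-out-of-six to $E\subseteq E'\subseteq D\subseteq D'$.
\end{proof}

A \emph{multidisk} is a finite, possibly empty, disjoint union of disks. Write $\Df(\Sf)$ for the poset of multidisks belonging to a sieve $\Sf$. Let $J(\Sf)\subseteq\Df(\Sf)$ be the wide subposet of inclusions that are bijective on components and central on each component. If $\Sf=\Open(U)$ we write $\Df(U)$ and $J(U)$. A multiplicative constructible algebra inverts $J$, by Lemma \ref{lem:central}.

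\begin{thm}\label{thm:localization}
For every Weiss sieve $\Sf$ on an open $U\subseteq X$, the functor of $\infty$-categories
\[
\Df(\Sf)[J^{-1}]\longrightarrow\Df(U)[J^{-1}]
\]
is an equivalence.
\end{thm}

In the smooth case, such localizations are computed in \cite{AFT2} and \cite[\S5.2]{KSW} by comparison with an $\infty$-category of smooth embeddings. We keep the use of configuration spaces and Rezk nerves from the latter proof, but compare the two Rezk nerves directly.

Put $U_j=\{x\in U\mid d(x)=j\}$. We topologize the set of finite subsets of $U$ as
\[
\Conf(U)=\coprod_{(k_j)}\ \prod_{j\geq0}\Conf_{k_j}(U_j),
\]
where $(k_j)$ runs over finitely supported sequences and $\Conf_k$ is the unordered configuration space.

\begin{lemma}\label{lem:conf}
\leavevmode
\begin{enumerate}
\item The functor $\Conf$ sends the arrows of $J(X)$ to weak equivalences.
\item For a Weiss sieve $\Sf$ on $U$, the classifying space $|J(\Sf)|$ is equivalent to $\Conf(U)$, naturally for inclusions of pairs $(\Sf,U)$.
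\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\Conf$ turns disjoint unions into products and inverts standard inclusions by (D3). Apply Lemma \ref{lem:central}.

(2) For a multidisk $D$, let $\chi(D)$ be the set of configurations consisting of exactly one point from the core of each component. A core of dimension $j$ is open in $U_j$. So $\chi(D)$ is open in $\Conf(U)$ and homeomorphic to the product of the cores, hence contractible. This defines a functor $\chi\colon J(\Sf)\to\Open(\Conf(U))$.

Fix $S\in\Conf(U)$. By (D2) and the Weiss property, every open neighborhood of $S$ in $X$ contains some $D\in\Df(\Sf)$ with $S\in\chi(D)$. Moreover, an inclusion $D\subseteq D'$ with $S\in\chi(D)\cap\chi(D')$ lies in $J$. So $\{D\in J(\Sf)\mid S\in\chi(D)\}$ is codirected. Lurie's Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA} says that a space is the homotopy colimit of a diagram of opens if, for each point, the subcategory of indices whose opens contain it is weakly contractible. We obtain natural equivalences
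\[
|J(\Sf)|\xleftarrow{\ \simeq\ }\colim_{J(\Sf)}\chi\xrightarrow{\ \simeq\ }\Conf(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localization}]
Consider the poset of chains $D_0\subseteq\dots\subseteq D_n$ in $\Df(\Sf)$, ordered by termwise inclusions in $J$. Let $\Phi_n(\Sf)$ be its classifying space. The simplicial space $\Phi_\bullet(\Sf)$ is the Rezk nerve of $(\Df(\Sf),J)$, and its associated complete Segal space is $\Df(\Sf)[J^{-1}]$ by \cite[Theorem 3.8]{MG}. So it suffices to prove the following claim.

\emph{Let $\Sf\subseteq\Sf'$ be Weiss sieves on $U\subseteq U'$, and suppose that $\Conf(U)\to\Conf(U')$ is a weak equivalence. Then $\Phi_n(\Sf)\to\Phi_n(\Sf')$ is an equivalence for all $n$.}

We use induction on $n$. The case $n=0$ is Lemma \ref{lem:conf}(2). For $n>0$, projection to the last term exhibits the poset of chains as a Grothendieck construction over $J(\Sf)$. Hence
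\[
\Phi_n(\Sf)\simeq\colim_{D\in J(\Sf)}\Phi_{n-1}(\Open(D)).
\]
By Lemma \ref{lem:conf}(1) and the induction hypothesis, the functor $D\mapsto\Phi_{n-1}(\Open(D))$ inverts every arrow of $J(X)$. It therefore factors through $|J(X)|$, and the colimit may be taken over $|J(\Sf)|$. The same holds for $\Sf'$. The claim follows because $|J(\Sf)|\to|J(\Sf')|$ is an equivalence.
\end{proof}

\subsection{Extending from disks and checking constructibility locally}

\begin{prop}\label{prop:extend}
\leavevmode
\begin{enumerate}
\item If $F\colon\Df(X)\to\Ca$ inverts $J$, then its left Kan extension $\overline F$ to $\Open(X)$ is a Weiss cosheaf.
\item For each Weiss sieve $\Sf$ on $X$, every Weiss cosheaf on $X$ is left Kan extended from $\Df(\Sf)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Sf$ be a Weiss sieve on $U$. Since $\Sf$ is downward closed, $\overline F|_\Sf$ is left Kan extended from $\Df(\Sf)$. Localization functors are cofinal, so Theorem \ref{thm:localization} gives
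\[
\colim_\Sf\overline F\simeq\colim_{\Df(\Sf)}F\simeq\colim_{\Df(U)}F=\overline F(U).
\]

(2) For each open $U$, the members of $\Df(\Sf)$ contained in $U$ form a Weiss hypercover of $U$. Apply Corollary \ref{cor:hyper} and Remark \ref{rem:hypercover}.
\end{proof}

\begin{cor}\label{cor:cstr-kunneth}
Let $\Aa_1,\dots,\Aa_k$ be constructible factorization algebras on conical manifolds $X_1,\dots,X_k$. Then $\Aa_1\boxtimes\cdots\boxtimes\Aa_k$ is a Weiss cosheaf.
\end{cor}

\begin{proof}
Each $\Aa_j$ is left Kan extended from $\Df(X_j)$ by Proposition \ref{prop:extend}(2). As $\otimes$ preserves colimits in each variable, the external product is left Kan extended from $\prod_j\Df(X_j)=\Df(\coprod_jX_j)$. It inverts $J$, so Proposition \ref{prop:extend}(1) applies.
\end{proof}

\begin{cor}\label{cor:local}
A factorization algebra $\Aa$ on $X$ which is constructible on each member of an open cover $\Ua$ is constructible.
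\end{cor}

\begin{proof}
The sieve $\Sf=(\dn\Ua)^\sqcup$ is a Weiss sieve on $X$. Each component of a multidisk in $\Sf$ lies in a member of $\Ua$, so $\Aa$ inverts $J(\Sf)$. By Theorem \ref{thm:localization}, the functor $\Aa|_{\Df(\Sf)}$ extends to a functor $F$ on $\Df(X)$ which inverts $J(X)$. By Proposition \ref{prop:extend}, both $\overline F$ and $\Aa$ are left Kan extended from $\Df(\Sf)$, where they agree. Hence $\Aa\simeq\overline F$ as functors, and $\Aa$ is constructible.
\end{proof}

\begin{cor}\label{cor:disks}
Restriction is an equivalence from $\FactC(X)$ to the full subcategory of constructible objects in $\AlgM(\Df(X))$.
\end{cor}

\begin{proof}
By Propositions \ref{prop:extend}(2) and \ref{prop:KSW}(3), every factorization algebra is the operadic left Kan extension of its restriction to $\Df(X)$. Conversely, the extension of a multiplicative constructible algebra on $\Df(X)$ is constructible, and it is a Weiss cosheaf by Proposition \ref{prop:extend}(1). It is multiplicative because $\Df(U\sqcup V)=\Df(U)\times\Df(V)$ and $\Df(\emptyset)=\{\emptyset\}$.
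\end{proof}

\section{Main theorems and counterexamples}

\subsection{Gluing of factorization algebras}

\begin{thm}\label{thm:main}
Let $\Ca$ be compactly assembled, and let $\Ua$ be an open cover of a Hausdorff space $X$.
\begin{enumerate}
\item If $X$ is locally compact, then $\Fact(X)\to\lim_I\Fact(U_I)$ is an equivalence.
\item For every $X$, the functor $\FactH(X)\to\lim_I\FactH(U_I)$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Open subsets of $X$ are locally compact. So repeated application of Theorem \ref{thm:kunneth}(1) verifies the condition of Proposition \ref{prop:criterion}.

(2) Restriction to an open $U$ preserves hypercompleteness, since $\Wa(U)=\Wa(X)_{/h_U}$. By Theorem \ref{thm:kunneth}(2) and Proposition \ref{prop:criterion}, an object of the limit comes from a unique $\Aa\in\Fact(X)$, and $\Aa$ is hypercomplete on each member of the Weiss sieve $\Sf=(\dn\Ua)^\sqcup$. A stalkwise equivalence $w$ in $\Wa(X)$ is the colimit of the maps $w\times h_R$ for $R\in\Sf$. Each of them is inverted by $\Aa$. So $\Aa$ is hypercomplete.
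\end{proof}

\begin{thm}\label{thm:cstr}
For every $\Ca$ and every open cover $\Ua$ of a conical manifold $X$, the functor $\FactC(X)\to\lim_I\FactC(U_I)$ is an equivalence.
\end{thm}

\begin{proof}
The functor is fully faithful by Proposition \ref{prop:criterion}. By the same proposition and Corollary \ref{cor:cstr-kunneth}, every object of the limit comes from a factorization algebra on $X$. This algebra is constructible by Corollary \ref{cor:local}.
\end{proof}

\begin{rem}
Theorems \ref{thm:kunneth} and \ref{thm:main} also hold if $\Ca$ admits a jointly conservative family of colimit-preserving symmetric monoidal functors to compactly assembled targets. Indeed, descent for an external product can be tested after applying these functors. This covers hypersheaves of chain complexes on any site with enough points. We do not have a characterization of all targets for which gluing holds.
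\end{rem}

\subsection{The symmetric monoidal structure}

Prefactorization algebras carry the pointwise tensor product $(\Aa\otimes\Ba)(U)=\Aa(U)\otimes\Ba(U)$, and restriction is symmetric monoidal for it \cite[Example 3.2.4.4]{HA}.

\begin{cor}\label{cor:monoidal}
Under the hypotheses of Theorem \ref{thm:main}(1), Theorem \ref{thm:main}(2) and Theorem \ref{thm:cstr}, respectively, $\Fact$, $\FactH$ and $\FactC$ are sheaves of symmetric monoidal $\infty$-categories for the pointwise tensor product.
\end{cor}

\begin{proof}
Pushforward of Weiss cosheaves along a continuous map $f$ is precomposition with the inverse image functor of $\Ran(f)$. It therefore preserves descent and hypercompleteness. As in \cite[\S6.2]{KSW}, the product $\Aa\otimes\Ba$ is the pushforward of $\Aa\boxtimes\Ba$ along the fold map $X\amalg X\to X$, and the unit is a pushforward along $\emptyset\to X$. Pointwise tensor products preserve multiplicativity and constructibility. So Theorem \ref{thm:kunneth} and Corollary \ref{cor:cstr-kunneth} show that each of the three subcategories contains the unit and is closed under $\otimes$. Limits of symmetric monoidal $\infty$-categories are detected on underlying $\infty$-categories.
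\end{proof}

\subsection{A target for which gluing fails}

Let $K$ be the Cantor space of subsets of $\NN$, and let $\BB$ be the complete Boolean algebra of regular open subsets of $K$, viewed as a locale. Put
\[
\Ca_\BB=\Sh(\BB)\otimes D(\QQ).
\]
This is a stable $\otimes$-presentable $\infty$-category with nonzero unit. The frame map $O\mapsto\operatorname{int}\overline O$, followed by rational chains, gives colimit-preserving symmetric monoidal functors $\Sh(K)\to\Sh(\BB)\to\Ca_\BB$.

\begin{thm}\label{thm:boolean}
Let $\Ca=\Ca_\BB$, and suppose that $X$ contains two disjoint copies of the one-point compactification $\overline\NN=\NN\cup\{\infty\}$. Then \eqref{eq:glue} is not essentially surjective for some cover of $X$ by two opens. Moreover, $\Fact(X)$ is not closed under the pointwise tensor product.
\end{thm}

The underlying phenomenon is classical: the product of two spatial locales need not be spatial \cite[II.2.14]{Joh}. The following construction detects it with multiplicative cosheaves.

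\begin{constr}\label{constr}
Fix an embedding $n\mapsto x_n$ of $\overline\NN$ into $X$. View the power set of $\overline\NN$ as a group under symmetric difference, and let $\Gamma$ be the subgroup of finite subsets. For $t\in K$, let $\sigma_t$ be the injective homomorphism from $\Gamma$ to the power set given by
\[
\sigma_t(\{n\})=\{n\}\quad(n\in\NN),\qquad\sigma_t(\{\infty\})=t\cup\{\infty\}.
\]
For $U\subseteq X$ open and $\gamma\in\Gamma$, put
\[
a(U,\gamma)=\{t\in K\mid x_n\in U\text{ for all }n\in\sigma_t(\gamma)\}.
\]
This set is clopen. Indeed, if $\infty\notin\gamma$, the condition does not depend on $t$. If $\infty\in\gamma$, the set is empty unless $x_\infty\in U$, and in that case only the finitely many $n$ with $x_n\notin U$ impose conditions on $t$. Define the sheaf of sets
\[
\Aa(U)=\coprod_{\gamma\in\Gamma}a(U,\gamma)
\]
on $K$. It is a subgroup of the constant sheaf $\Gamma$. Addition makes $\Aa$ a prefactorization algebra with values in $(\Sh(K),\times)$.
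\end{constr}

\begin{lemma}\label{lem:boolean}
The images of $\Aa$ in $\Sh(\BB)$ and in $\Ca_\BB$ are factorization algebras.
\end{lemma}

\begin{proof}
We check multiplicativity on the stalk at $t\in K$. The stalk of $\Aa(U)$ is the group of those $s\in\sigma_t(\Gamma)$ with $s\subseteq x^{-1}(U)$. It is trivial for $U=\emptyset$. Let $U$ and $V$ be disjoint, say with $x_\infty\notin V$, and let $s$ belong to the stalk of $\Aa(U\sqcup V)$. If $\infty\notin s$, then $s$ is finite. If $\infty\in s$, then $x_\infty\in U$, so $x^{-1}(V)$ is finite. In both cases $s\cap x^{-1}(V)$ is a finite subset of $\NN$, and hence lies in $\sigma_t(\Gamma)$. Thus $s$ is uniquely a sum of elements of the stalks of $\Aa(U)$ and $\Aa(V)$.

For descent, it suffices to show that each $a(-,\gamma)$ becomes a Weiss cosheaf in $\Sh(\BB)$. This map preserves binary meets. Let $\Sf$ be a Weiss sieve on $U$. If $t\in a(U,\gamma)$ is a finite subset of $\NN$, then $\sigma_t(\gamma)$ is finite, so $t\in a(V,\gamma)$ for some $V\in\Sf$. Finite subsets are dense in $K$. Therefore $a(U,\gamma)$ is the join in $\BB$ of the $a(V,\gamma)$, and Lemma \ref{lem:join} applies.
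\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
Let $x$ and $y$ be the two disjoint embeddings of $\overline\NN$. Define $\Aa$ by Construction \ref{constr}. Define $b(U,\gamma)$ and $\Ba$ in the same way, using $y$ in place of $x$ and $\sigma_{\NN\setminus t}$ in place of $\sigma_t$. Cofinite subsets are also dense in $K$, so Lemma \ref{lem:boolean} holds for $\Ba$. We regard both algebras as taking values in $\Ca_\BB$.

Put $U_1=X\setminus y(\overline\NN)$ and $U_2=X\setminus x(\overline\NN)$. Both algebras restrict to the unit algebra on $U_1\cap U_2$. So $\Aa|_{U_1}$ and $\Ba|_{U_2}$ define an object of the limit in \eqref{eq:glue}. Choose disjoint open neighborhoods $R_1\subseteq U_1$ of $x(\overline\NN)$ and $R_2\subseteq U_2$ of $y(\overline\NN)$. The functor $\Aa|_{R_1}\boxtimes\Ba|_{R_2}$ has as a direct summand the image in $\Ca_\BB$ of
\[
(V_1,V_2)\longmapsto a(V_1,\{\infty\})\cap b(V_2,\{\infty\}).
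\]
Its value on $(R_1,R_2)$ is the unit. The pairs $(R_1\setminus\{x_n\},R_2\setminus\{y_n\})$ for $n\in\NN$ generate a Weiss sieve on $R_1\sqcup R_2$. The summand vanishes on this entire sieve, because
\[
a(R_1\setminus\{x_n\},\{\infty\})=\{t\mid n\notin t\},\qquad b(R_2\setminus\{y_n\},\{\infty\})=\{t\mid n\in t\}.
\]
So the external product is not a Weiss cosheaf. By Proposition \ref{prop:criterion}, the two algebras do not glue.

For the last assertion, define $\Ba$ with $y=x$ instead. The same summand shows that $\Aa\otimes\Ba$ fails descent for the Weiss sieve generated by the opens $X\setminus\{x_n\}$.
\end{proof}

\subsection{A space for which gluing fails}

\begin{thm}\label{thm:bernstein}
Let $\Ca=D(\QQ)$. There are separable metrizable spaces $X$ and $Y$ such that $\Fact(X\amalg Y)\to\Fact(X)\times\Fact(Y)$ is not essentially surjective.
\end{thm}

We use the following facts about $D(\QQ)$-valued sheaves on locally compact Hausdorff spaces; see \cite[Theorem 5.5.5.1]{HA} and \cite{Vol}. The functor $F\mapsto\Gamma_c(-;F)$ is an equivalence from sheaves to cosheaves. For opens $U\subseteq V$, the cofiber of $\Gamma_c(U;F)\to\Gamma_c(V;F)$ is $\Gamma_c(V\setminus U;F|_{V\setminus U})$. Finally, $\Gamma_c$ takes external products of sheaves to tensor products.

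Let $Q=[0,1]^\NN$, and let $\omega$ be the sheaf on $Q$ with $\Gamma_c(U;\omega)=C_*(U;\QQ)$; compare \cite[\S6.5.4]{HTT}. Its stalk at a point $p$ has homology
\[
H_*(Q,Q\setminus\{p\})=\colim_mH_*\bigl([0,1]^m,[0,1]^m\setminus\{p^{(m)}\}\bigr)=0,
\]
where $p^{(m)}$ is the projection of $p$ and the $m$th term is concentrated in degree $m$. Let $F$ and $G$ be the pullbacks of $\omega$ along the two projections of $P=Q\times Q$. Both have zero stalks, whereas
\begin{equation}\label{eq:nonzero}
\Gamma(P;F\otimes G)\simeq\Gamma(Q;\omega)^{\otimes2}\simeq\QQ.
\end{equation}

A \emph{hyperplane} in $P^n$ is a subset $\{z\mid z_i=p\}$ with $p\in P$. Call a subset \emph{thin} if countably many hyperplanes cover it.

\begin{lemma}\label{lem:thin}
For $n\geq1$, the sheaves $F^{\boxtimes n}$ and $G^{\boxtimes n}$ vanish on every thin locally closed subset $Z\subseteq P^n$.
\end{lemma}

\begin{proof}
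Either sheaf vanishes on each hyperplane, since one tensor factor is then pulled back from a stalk. Let $Z_0$ be the largest open subset of $Z$ on which it vanishes. If $Z_0\neq Z$, the Baire category theorem gives a nonempty open subset of $Z\setminus Z_0$ contained in a hyperplane. By recollement, the sheaf vanishes on the union of this set with $Z_0$. This contradicts maximality.
\end{proof}

The following refinement of Bernstein's construction goes back to Przymusi\'nski \cite{Prz}.

\begin{lemma}\label{lem:bernstein}
There are disjoint dense subsets $X,Y\subseteq P$ such that, for every $n\geq1$, each locally closed subset of $P^n$ that misses $X^n$ or misses $Y^n$ is thin.
\end{lemma}

\begin{proof}
Let $Z\subseteq P^n$ be compact and not thin. The union of its thin relatively open subsets is thin by second countability. Its complement $Z'$ is nonempty and compact, and has no nonempty thin open subset. So $Z'$ is perfect, and every hyperplane is nowhere dense in it. It follows that the closed set of pairs $(z,z')$ with $z_i=z'_j$ for some $i,j$ is nowhere dense in $Z'\times Z'$. Mycielski's theorem \cite[Theorem 19.1]{Kec} says that a meager relation on a nonempty perfect Polish space is avoided by all pairs of distinct points of some Cantor set. Thus $Z$ contains $2^{\aleph_0}$ points, no two of which share a coordinate.

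Enumerate all such $Z$, for all $n$, in order type $2^{\aleph_0}$. At each stage, fewer than $2^{\aleph_0}$ points of $P$ have been used. So we can choose two points of the current $Z$ whose coordinates are unused and which share no coordinate. Put the coordinates of the first into $X$ and those of the second into $Y$.

Every compact set missing $X^n$ or $Y^n$ is now thin. The same holds for locally closed sets, since they are $\sigma$-compact. Density follows from the case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
Take $X$ and $Y$ from Lemma \ref{lem:bernstein}. For $U$ open in $X$, let $\widetilde U$ be the largest open subset of $P$ with $\widetilde U\cap X=U$. This operation preserves binary intersections. By density, $\widetilde U$ lies in the closure of $U$ in $P$; in particular $\widetilde\emptyset=\emptyset$. Put $M(U)=\Gamma_c(\widetilde U;F)$.

For disjoint $U$ and $U'$, the complement of $\widetilde U\sqcup\widetilde{U'}$ in $\widetilde{U\sqcup U'}$ is locally closed and misses $X$. By Lemmas \ref{lem:thin} and \ref{lem:bernstein}, we get $M(U)\oplus M(U')\simeq M(U\sqcup U')$. So the functor to commutative algebras
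\[
\Aa(U)=\mathrm{Sym}\,M(U)
\]
defines a multiplicative prefactorization algebra on $X$.

Let $\Sf$ be a Weiss sieve on $U$, and let $n\geq1$. Lemma \ref{lem:join} gives
\[
\colim_{V\in\Sf}M(V)^{\otimes n}\simeq\Gamma_c\Bigl(\bigcup_{V\in\Sf}\widetilde V^n;F^{\boxtimes n}\Bigr).
\]
The complement of this union in $\widetilde U^n$ misses $X^n$. By the same two lemmas, the colimit is therefore $M(U)^{\otimes n}$. This also holds for $n=0$, since $\Sf$ has an initial object. Taking $\Sigma_n$-coinvariants and summing over $n$ shows that $\Aa\in\Fact(X)$. In the same way, $N(V)=\Gamma_c(\widetilde V;G)$ for $V$ open in $Y$ gives $\Ba=\mathrm{Sym}\,N\in\Fact(Y)$.

Let $\mathfrak T$ be the sieve on $X\amalg Y$ of pairs $(U,V)$ with $\widetilde U\cap\widetilde V=\emptyset$. Whenever $O,O'\subseteq P$ are open with disjoint closures, $\mathfrak T$ contains $(O\cap X,O'\cap Y)$. As $X\cap Y=\emptyset$, this shows that $\mathfrak T$ is a Weiss sieve. It also shows that the opens $\widetilde U\times\widetilde V$ for $(U,V)\in\mathfrak T$ have as their union the complement of the diagonal in $P\times P$. By Lemma \ref{lem:join}, the cofiber of
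\[
\colim_{(U,V)\in\mathfrak T}M(U)\otimes N(V)\longrightarrow M(X)\otimes N(Y)
\]
is thus $\Gamma(P;F\otimes G)$, which is nonzero by \eqref{eq:nonzero}. Since $M\boxtimes N$ is a direct summand of $\Aa\boxtimes\Ba$, the latter is not a Weiss cosheaf. Apply Proposition \ref{prop:criterion}.
\end{proof}

\appendix

\section{Sections over compact lower sets}\label{app}

This appendix proves the facts used in Lemma \ref{lem:section}. They belong to the theory of $\mathcal K$-sheaves, developed in \cite[\S7.3.4]{HTT} for Hausdorff spaces and in \cite[\S4.3]{Aok} for stably compact spaces.

Let $X$ be compact Hausdorff. The set $\Ka$ of its closed subsets, including the empty one, is compact Hausdorff in the Vietoris topology. The letter $O$ always denotes an open lower set, and $M,N$ denote compact lower sets. Write $N\Subset A$ if $N\subseteq O\subseteq A$ for some $O$. For $B\subseteq X$, put $\Ka(B)=\{C\in\Ka\mid C\subseteq B\}$. This lower set is open if $B$ is open, and compact if $B$ is closed.

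\begin{lemma}\label{lem:lower}
\leavevmode
\begin{enumerate}
\item If $C\in O$, then $\Ka(C')\subseteq O$ for some closed neighborhood $C'$ of $C$ in $X$. In particular, the $\Ka(U)$ form a basis of $\Ka^\downarrow$, and $\Ran(X)$ is a subspace of $\Ka^\downarrow$.
\item If $N\subseteq O$, then $N\Subset N'\subseteq O$ for some $N'$.
\item Each $N$ is the intersection of the codirected family of all $N'$ with $N\Subset N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact sets $\Ka(C')$ form a codirected family with intersection $\Ka(C)\subseteq O$, which gives (1). For (2), cover $N$ by finitely many sets $\Ka(\operatorname{int}C')$ with $\Ka(C')\subseteq O$. For (3), let $C\notin N$. The open lower set $\bigcup_{x\in C}\Ka(X\setminus\{x\})$ contains $N$ but not $C$, so (2) applies.
\end{proof}

For $G\in\Sh(\Ka^\downarrow)$ and any subset $A\subseteq\Ka$, put $G\langle A\rangle=\colim_{O\supseteq A}G(O)$.

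\begin{prop}\label{prop:compact}
\leavevmode
\begin{enumerate}
\item We have $G\langle\emptyset\rangle\simeq *$ and $G\langle N_1\cup N_2\rangle\simeq G\langle N_1\rangle\times_{G\langle N_1\cap N_2\rangle}G\langle N_2\rangle$.
\item The space $G\langle M\rangle$ is the space of global sections of the restriction of $G$ to the subspace $M\subseteq\Ka^\downarrow$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $O_1$ and $O_2$ range over the neighborhoods of $N_1$ and $N_2$. The sets $O_1\cup O_2$ form a neighborhood basis of $N_1\cup N_2$. By Lemma \ref{lem:lower}(3) and compactness, the sets $O_1\cap O_2$ form a neighborhood basis of $N_1\cap N_2$. The claim follows from the sheaf condition, since filtered colimits of spaces commute with pullbacks.

(2) Let $i\colon M\to\Ka^\downarrow$ be the inclusion; the functor $i_*$ is fully faithful. For any subset $A\subseteq\Ka$, put
\[
LG(A)=\lim_{N\subseteq A\cap M}G\langle N\rangle.
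\]
On open lower sets this defines a presheaf with a natural map $\eta_G\colon G\to LG$. We show that $L\simeq i_*i^*$. This suffices, because $LG(\Ka)=G\langle M\rangle$. By \cite[Proposition 5.2.7.4]{HTT}, it is enough to check the following three statements.

\emph{The presheaf $LG$ lies in the image of $i_*$.} Its value on $O$ depends only on $W=O\cap M$. We must show that the resulting presheaf on $M$ is a sheaf, that is, that it satisfies descent for empty, binary and directed unions. The empty case is clear. The directed case holds because a compact lower set in a directed union of opens lies in one of them. For a binary union $W_1\cup W_2$, Lemma \ref{lem:lower}(1) and compactness show that each $N\subseteq W_1\cup W_2$ lies in some $N_1\cup N_2$ with $N_j\subseteq W_j$. The sets $N_1\cap N_2$ are also cofinal among the compact lower subsets of $W_1\cap W_2$. So the binary case is a limit of the pullback squares in (1).

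\emph{If $G=i_*H$, then $\eta_G$ is an equivalence.} Here $G\langle W'\rangle\simeq H(W')$ for $W'$ open in $M$. Fix an open $W\subseteq M$, and consider the directed poset of subsets contained in some compact lower subset of $W$. The compact lower sets are cofinal in it. By Lemma \ref{lem:lower}(2), so are the members $W'$ that are open in $M$, and these cover $W$. Hence $LG(W)\simeq\lim_{W'}H(W')\simeq H(W)$.

\emph{The map $L(\eta_G)$ is an equivalence.} It suffices to show that $G\langle N\rangle\to(LG)\langle N\rangle$ is an equivalence for $N\subseteq M$. Among the subsets $A$ with $N\Subset A$, both the open and the compact lower sets are coinitial, by Lemma \ref{lem:lower}(2). Therefore
\[
(LG)\langle N\rangle\simeq\colim_{N\Subset N'}LG(N')=\colim_{N\Subset N'}G\langle N'\cap M\rangle\simeq G\langle N\rangle.
\]
The last step holds because every neighborhood of $N$ contains some such $N'$. This equivalence is a retraction of the map induced by $\eta_G$, which is therefore an equivalence as well.
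\end{proof}

\end{document}
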